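# The tangent complex of an $E_n$-algebra over an arbitrary base, and a conjecture of Francis

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an $E_n$-algebra $A$ in a rigidly compactly generated stable ∞-category, Francis constructed a fiber sequence $A[-1]\to T_A[-n]\to \mathrm{HH}_{E_n}(A)$ of nonunital $E_{n+1}$-algebras. We construct such a sequence for every morphism of $E_n$-algebras in every stable presentably symmetric monoidal ∞-category, and characterize its terms by universal properties. We show that it agrees with Francis's sequence whenever the latter is defined. We then prove both parts of the conjecture that closes his paper: the $E_{n+1}$-structure on $A[-1]$, and the Lie structure on the whole sequence, are restrictions along the Koszul duals of $E_n\to E_{n+1}$ and $E_{n+1}\to E_\infty$. In particular, this holds over the sphere spectrum.

## 1. Introduction

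A *base* is a stable presentable symmetric monoidal ∞-category whose tensor product preserves colimits in each variable. It is *rigid* if it is compactly generated and its compact objects are exactly the dualizable ones. Fix $n\ge1$, and write $\mathrm{HH}$ for $E_n$-Hochschild cohomology.

### 1.1. Previous results

Let $A$ be an $E_n$-algebra in a rigid base; rigidity is the standing hypothesis of [F, §4]. Francis [F, Theorem 1.1] constructs fiber sequences

$$A[-1]\to T_A[-n]\to \mathrm{HH}(A),\qquad A[n-1]\to T_A\to \mathrm{HH}(A)[n] \tag{1.1}$$

of nonunital $E_{n+1}$-algebras and of Lie algebras, respectively. They are the tangent algebras of a sequence of moduli functors

$$B^nA^\times\to B\mathrm{Aut}_A\to B\mathrm{Aut}_{\mathfrak B^nA}, \tag{1.2}$$

evaluated on $E_{n+1}$-algebras and on $E_\infty$-algebras, respectively. His paper ends with the following statement.

**Conjecture** (Francis [F, §4.3]). *Under the Koszul self-duality of the little disks operads:*

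1. *The $E_{n+1}$-structure on $A[-1]$ is the restriction of the $E_n$-structure of $A$ along the Koszul dual of $E_n\to E_{n+1}$.*
2. *The sequence of Lie algebras in (1.1) is the restriction of the sequence of $E_{n+1}$-algebras along the Koszul dual of $E_{n+1}\to E_\infty$.*

The strongest related results that I know are the following.

- In any base, the underlying sequence of objects exists ([F, Theorem 2.26], [HA, 7.3.5.1]), and $\mathrm{HH}(A)$ is the center of $A$ [HA, §5.3.1].
- Over a field, the $E_{n+1}$-algebras controlling the deformation problems in (1.2) have been described in terms of centers. For $n=1$ this is due to Lurie [SAG, Chapter 16] and Blanc–Katzarkov–Pandit [BKP]. For general $n$ see F. Y. Chen [C1], Y. Chen [C2, Theorem 2.6] and Iwanari [I].
- In characteristic zero, Tamarkin [T] constructed the higher structure on the deformation complex, and Calaque–Campos–Nuiten [CCN] treat change of operad for formal moduli problems. Farr [Fa] identifies the Lie algebra of the center with the extended tangent Lie algebra for a class of Koszul operads, including the associative and Poisson operads.
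- Self-duality of $E_m$ was proved for chains by Fresse [Fr] and for spectra by Ching–Salvatore [CS]; see also Malin [M]. Heuts–Land [HL] put an $E_{n+1}$-structure on $A[-1]$ using the right adjoint of the bar construction. The identification of their operad map with the Koszul dual of $E_n\to E_{n+1}$ is announced in [ABH, Remark 3.2] as forthcoming work.

I know of no previous proof of the conjecture in its stated generality.

### 1.2. New results

For $1\le m\le\infty$, let $\mathbf E_m$ be the nonunital $E_m$-operad in spectra and let $\mathbf K_m$ be its Koszul dual. The inclusion $\iota:\mathbf E_m\to\mathbf E_{m'}$ induces $K(\iota):\mathbf K_{m'}\to\mathbf K_m$. Write $s$ for operadic suspension, so that an $s\mathbf O$-structure on $Y$ is an $\mathbf O$-structure on $Y[1]$. The spectral Lie operad is $\mathbf{Lie}=s\mathbf K_\infty$.

The conjecture requires a choice of self-duality $\kappa_m:\mathbf E_m\simeq s^m\mathbf K_m$. Proposition 4.3 shows that, up to a harmless sign, exactly one choice is compatible in all bases with the $E_m$-structure that Francis puts on tangent spaces. We use that choice; we do not compare it with the point-set equivalence of [CS]. The Koszul duals of the inclusions become

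$$\beta_m=(s\kappa_m)^{-1}\circ s^{m+1}K(\iota)\circ\kappa_{m+1}:\ \mathbf E_{m+1}\to s\mathbf E_m,$$

$$\lambda_m=(s^{1-m}\kappa_m)^{-1}\circ sK(\iota):\ \mathbf{Lie}\to s^{1-m}\mathbf E_m .$$

We call $\lambda_m^*(Y[m-1])$ the *underlying Lie algebra* of an $E_m$-algebra $Y$.

**Theorem A.** *Let $f:A_0\to A$ be a morphism of $E_n$-algebras in an arbitrary base. There is a fiber sequence of nonunital $E_{n+1}$-algebras*

$$\beta_n^*\big(\mathrm{HH}(A_0,A)[-1]\big)\longrightarrow T_{A|A_0}[-n]\longrightarrow \mathrm{HH}(A). \tag{1.3}$$

*Here $\mathrm{HH}(A)$ is the center of $A$, and the $E_n$-algebra $\mathrm{HH}(A_0,A)$ is the centralizer of $f$.*

*The middle term has the following universal property. Let $D$ be an augmented $E_{n+1}$-algebra, acting on $A_0$ through its augmentation. Maps from the augmentation ideal of $D$ to $T_{A|A_0}[-n]$ classify actions of $D$ on the $E_n$-algebra $A$ together with a $D$-linear structure on $f$.*

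*Passing to underlying Lie algebras gives a fiber sequence*

$$\mathrm{HH}(A_0,A)[n-1]\longrightarrow T_{A|A_0}\longrightarrow \mathrm{HH}(A)[n], \tag{1.4}$$

*whose first term is the underlying Lie algebra of the $E_n$-algebra $\mathrm{HH}(A_0,A)$.*

Examples of non-rigid bases are $p$-complete spectra and $K(h)$-local spectra for $h\geq1$.

**Theorem B.** *If the base is rigid, then (1.3) and (1.4) are the tangent $E_{n+1}$-algebras and the tangent Lie algebras of the relative version of (1.2) defined in §6.1. When $A_0$ is the unit, they are equivalent, as sequences of algebras, to Francis's sequences (1.1).*

**Corollary C.** *Both parts of Francis's conjecture hold, for every $n\ge1$ and every rigid base.*

Section 3 applies Lurie's theory of centers to an arrow; compare the centers of pointed categories in [BKP, C1]. Section 4 proves the form of self-duality that we need, including the compatibility announced in [ABH]. I claim no priority for self-duality or for that statement. Sections 5 and 6 compare with deformation theory. The comparison map is modeled on Lurie's in [SAG, §§16.5–16.6], but the proof does not use the classification of formal moduli problems over a field.

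## 2. Conventions and quoted results

"Category" means ∞-category. A *base change* is a colimit-preserving symmetric monoidal functor of bases. In a base $\mathcal C$ with unit $\mathbb 1$, put $Y^\vee=\mathrm{Hom}(Y,\mathbb 1)$.

Write $\mathrm{Alg}_m$ and $\mathrm{Alg}_m^+$ for unital and augmented $E_m$-algebras, and $\mathrm{Map}^+$ for augmented maps. We use Dunn additivity, $\mathrm{Alg}_{m+1}=\mathrm{Alg}(\mathrm{Alg}_m)$. The augmentation ideal $R\mapsto\overline R$ identifies augmented with nonunital algebras, with inverse $I\mapsto I_+$ [HA, 5.4.4.10]. For unital $Z$ we have $Z_+=\mathbb 1\times Z$, so $\mathrm{Map}^+(D,Z_+)=\mathrm{Map}(D,Z)$. The free and the square-zero augmented algebras on $V$ are denoted $\mathrm{Free}_m(V)$ and $\mathrm{triv}(V)$.

For an operad $\mathbf O$ in spectra, an $\mathbf O$-algebra structure on $Y$ is a map $\mathbf O\to\mathrm{End}(Y)$. An $\mathbf O$-coalgebra structure is a map $\mathbf O\to\mathrm{coEnd}(Y)$, where $\mathrm{coEnd}(Y)(r)=\mathrm{map}(Y,Y^{\otimes r})$. Exact lax symmetric monoidal functors preserve algebras, compatibly with restriction and shifts. In particular, duals of coalgebras are algebras.

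For an operad map $\alpha$, let $\alpha^-$ denote its conjugate by the unary operation $-1$. Multiplication by $-1$ gives an equivalence $(\alpha^-)^*\simeq\alpha^*$.

### Centers

Put $\mathcal A=\mathrm{Alg}_n$; its unit object is initial. Let $\mathcal M$ be tensored over $\mathcal A$. The *centralizer* $Z(g)$ of a morphism $g:M\to N$ in $\mathcal M$ represents the functor $S\mapsto\mathrm{Map}_{M/}(S\otimes M,N)$ on $\mathcal A$. For $D\in\mathrm{Alg}(\mathcal A)$, let $\mathrm{Act}_D(M)$ be the space of left $D$-module structures on $M$. The *center* $Z(M)$ represents $D\mapsto\mathrm{Act}_D(M)$.

**(Z1)** If $Z(\mathrm{id}_M)$ exists, then $Z(M)$ exists. An action exhibits $D$ as $Z(M)$ if and only if the map $D\otimes M\to M$ exhibits $D$ as $Z(\mathrm{id}_M)$ [HA, 5.3.1.8].

**(Z2)** Every $f:A_0\to A$ in $\mathcal A$ has a centralizer. Its underlying object is $\mathrm{HH}(A_0,A)=\mathrm{Hom}_{\mathrm{Mod}^{E_n}_{A_0}}(A_0,A)$, and the universal map is evaluation [HA, 5.3.1.14, 5.3.1.30].

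**(Z3)** For an $E_n$-algebra $A$ in a stable presentably $E_n$-monoidal category, there is a cofiber sequence $U_A\to A\to L_A[n]$ of $E_n$-$A$-modules. Here $U_A$ is free on the unit object, and the first map is determined by the unit of $A$ [HA, 7.3.5.1].

Apply (Z3) in $\mathrm{Mod}^{E_n}_{A_0}$, whose algebras are the algebras under $A_0$ [HA, §3.4.1]. This gives a cofiber sequence $f_!A_0\to A\to L_{A|A_0}[n]$. By definition $T_{A|A_0}=\mathrm{Hom}_{\mathrm{Mod}_A^{E_n}}(L_{A|A_0},A)$. Mapping into $A$ therefore gives a fiber sequence in $\mathcal C$,

$$T_{A|A_0}[-n]\to Z(A)\to Z(f), \tag{2.1}$$

whose second map is precomposition with $f$.

### Bar constructions

**(B1)** The functor $\mathrm{Bar}:\mathrm{Alg}^+_{m+1}\to\mathrm{Alg}^+_m$, $D\mapsto\mathbb 1\otimes_D\mathbb 1$, has a right adjoint $\omega$. Moreover $\mathrm{Bar}\,\mathrm{Free}_{m+1}(W)\simeq\mathrm{Free}_m(W[1])$ [HL, Theorem 2.4 and Corollary 2.7].

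For $M\in\mathrm{Alg}_m$, let $M^\epsilon$ denote $M$ with $D$ acting through its augmentation. Extension of scalars gives

$$\mathrm{Map}_D(M^\epsilon,N^\epsilon)\simeq\mathrm{Map}(M\otimes\mathrm{Bar}D,\,N). \tag{2.2}$$

Forgetting $D$-linearity corresponds to restricting along $\mathbb 1\to\mathrm{Bar}D$.

**(B2)** The iterated bar construction $\mathrm{Bar}^mR$ of $R\in\mathrm{Alg}^+_m$ is a coaugmented $E_m$-coalgebra, compatibly with base change. Its dual $\mathbb D_mR$ is the centralizer of $R\to\mathbb 1$. The space $\mathrm{Map}^+(D,\mathbb D_mR)$ is the space of *pairings*: maps $R\otimes D\to\mathbb 1$ extending both augmentations [HA, §§5.2.3, 5.2.5]. Thus

$$\mathrm{Map}^+(D,\mathbb D_mR)\simeq\mathrm{Map}^+(R,\mathbb D_mD). \tag{2.3}$$

**(B3)** Over a field, the biduality map $D\to\mathbb D_m\mathbb D_mD$ is an equivalence if the groups $\pi_i\overline D$ are finite-dimensional and vanish for $i>-m$ [SAG, 15.2.2.1].

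### Operadic Koszul duality

We recall the construction in [F, §2.3]; see also [FG, §3]. Let $\mathbf I$ be the trivial operad and let $\mathbf B_m=\mathbf I\circ_{\mathbf E_m}\mathbf I$ be the bar cooperad, so that $\mathbf K_m=\mathbf B_m^\vee$. The left adjoint of $\mathrm{triv}$ is $Q_mR=\mathbf I\circ_{\mathbf E_m}\overline R$. The associated comonad is

$$Q_m\mathrm{triv}(V)=\bigoplus_{r\ge1}(\mathbf B_m(r)\otimes V^{\otimes r})_{h\Sigma_r}.$$

Its coaction, followed by the norm maps, makes $Q_mR$ a $\mathbf K_m$-coalgebra, compatibly with base change. Hence the tangent space $\mathfrak t_mR=(Q_mR)^\vee$ is a $\mathbf K_m$-algebra. We use two properties of this construction. The first is its naturality in the operad, and the second is the counit identity of the comonad.

**(K1)** The canonical equivalence $Q_{m'}\iota_!\simeq Q_m$ induces an equivalence $\mathfrak t_{m'}(\iota_!R)\simeq K(\iota)^*\mathfrak t_mR$ of $\mathbf K_{m'}$-algebras.

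**(K2)** For dualizable $V$, the dual $V^\vee\to\mathfrak t_m\mathrm{triv}(V)$ of the counit extends to a map from the free $\mathbf K_m$-algebra,

$$\bigoplus_r\big(\mathbf K_m(r)\otimes (V^{\vee})^{\otimes r}\big)_{h\Sigma_r}\longrightarrow\prod_r\big(\mathbf K_m(r)\otimes (V^{\vee})^{\otimes r}\big)^{h\Sigma_r}.$$

This map is diagonal, and its diagonal entries are the norm maps.

## 3. The fiber sequence

Let $f:A_0\to A$ be a morphism in $\mathcal A=\mathrm{Alg}_n$, over an arbitrary base. Regard $f$ as an object of $\mathrm{Fun}(\Delta^1,\mathcal A)$, on which $\mathcal A$ acts pointwise.

**Proposition 3.1.** *The functor*

$$D\longmapsto\mathrm{Act}_D(f)\times_{\mathrm{Act}_D(A_0)}\{A_0^\epsilon\}$$

*on $\mathrm{Alg}^+_{n+1}$ is represented by an algebra $\mathfrak S(f)$ with augmentation ideal $T_{A|A_0}[-n]$. There is a fiber sequence in $\mathrm{Alg}^+_{n+1}$*

$$\omega(Z(f)_+)\to\mathfrak S(f)\to Z(A)_+ . \tag{3.1}$$

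*On augmentation ideals, its second map is the first map of (2.1).*

*Proof.* Mapping spaces in an arrow category are pullbacks. So for $S\in\mathcal A$,

$$\mathrm{Map}_{f/}(S\otimes f,f)\simeq\mathrm{Map}(S,Z(A_0))\times_{\mathrm{Map}(S,Z(f))}\mathrm{Map}(S,Z(A)).$$

By (Z1), the object $f$ has a center $Z^{\to}\in\mathrm{Alg}_{n+1}$ with underlying $E_n$-algebra $Z(A_0)\times_{Z(f)}Z(A)$. Restricting an action to the source and to the target gives $E_{n+1}$-maps from $Z^\to$ to $Z(A_0)$ and to $Z(A)$. These lift the two projections.

Define $\mathfrak S(f)=\mathbb 1\times_{Z(A_0)}Z^\to$, augmented by the first projection. It represents the stated functor by construction. Its underlying $E_n$-algebra is $\mathbb 1\times_{Z(f)}Z(A)$. Its augmentation ideal is therefore the fiber of $Z(A)\to Z(f)$, which is $T_{A|A_0}[-n]$ by (2.1).

The map $\mathfrak S(f)\to Z(A)_+$ records the action on $A$. Its fiber represents the space of $D$-linear structures on $f:A_0^\epsilon\to A^\epsilon$. By (2.2), this space is naturally equivalent to

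$$\mathrm{Map}_{A_0/}(\mathrm{Bar}D\otimes A_0,A)\simeq\mathrm{Map}^+(\mathrm{Bar}D,Z(f)_+)\simeq\mathrm{Map}^+(D,\omega(Z(f)_+)).$$

The Yoneda lemma gives (3.1). ∎

## 4. Self-duality and the functor $\omega$

In this section $1\le m<\infty$.

### 4.1. The universal algebra

Let $\mathcal U$ be the base of right $\mathbf E_m$-modules in symmetric sequences of spectra. Equivalently, it consists of spectral presheaves on the symmetric monoidal envelope of the nonunital $E_m$-operad, with Day convolution. It contains the algebra $u=\mathbf E_m$, and $\mathrm{End}(u)=\mathbf E_m$. By the universal properties of the envelope and of presheaves [HA, §§2.2.4, 4.8.1], each $R\in\mathrm{Alg}_m^+(\mathcal C)$ corresponds to a base change $\widehat R:\mathcal U\to\mathcal C$ with $\widehat R(u_+)=R$.

We use the following form of the Yoneda lemma. Let $N$ be a functorial construction of algebras or coalgebras from augmented $E_m$-algebras. Suppose that it commutes coherently with base change and is computed pointwise in diagram categories. Then

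$$N(R)\simeq\widehat R\big(N(u_+)\big)\quad\text{naturally in }R. \tag{4.1}$$

For naturality, regard a diagram of algebras as one algebra in a diagram category.

Put $X=Q_m(u_+)=\mathbf I\circ_{\mathbf E_m}\mathbf E_m$. It is the right module given by the sphere spectrum $\mathbb S$ in arity one. The next description of the Koszul dual goes back to Lurie and Espic; see [M, §7].

**Lemma 4.1.** *The $\mathbf K_m$-coalgebra structure of $X$ is an equivalence $\mathbf K_m\to\mathrm{coEnd}(X)$.*

*Proof.* The functor equipping a symmetric sequence with the trivial right action has left adjoint $-\circ_{\mathbf E_m}\mathbf I$. This left adjoint sends $X$ to $\mathbf B_m$. The module $X^{\otimes r}$ is trivial and concentrated in arity $r$, with value $\mathbb S[\Sigma_r]$. Hence

$$\mathrm{map}(X,X^{\otimes r})\simeq\mathrm{map}_{\Sigma_r}(\mathbf B_m(r),\mathbb S[\Sigma_r])\simeq\mathbf B_m(r)^\vee,$$

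where the last step uses the norm equivalence between induction and coinduction. The unit $X\to\mathbf B_m$ of this adjunction is also the coaction on $X$: both are obtained by applying $\mathbf I\circ_{\mathbf E_m}-$ to $\mathbf E_m\to\mathbf I$. So the structure map in arity $r$ is inverse to the displayed equivalence. ∎

Dualization in a single base loses information. The next lemma shows that dualization in all bases does not.

**Lemma 4.2.** *Let $\alpha,\alpha':\mathbf E_k\to s^j\mathbf K_m$ be operad maps. Suppose that $\alpha^*(\mathfrak t_mR[-j])\simeq\alpha'^*(\mathfrak t_mR[-j])$ for every augmented $E_m$-algebra $R$ in every base. Then $\alpha'$ is homotopic to $\alpha$ or to $\alpha^-$.*

*Proof.* By Lemma 4.1, $\alpha$ and $\alpha'$ amount to two $\mathbf E_k$-coalgebra structures $Y,Y'$ on $X[j]$. By hypothesis, $(\phi Y)^\vee\simeq(\phi Y')^\vee$ as algebras for every base change $\phi$ out of $\mathcal U$. We construct one $\phi$ that detects equivalences.

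Choose a small full symmetric monoidal subcategory $\mathcal U_0\subset\mathcal U$ containing $X[j]$. Give $\mathcal E=\mathrm{Fun}(\mathcal U_0,\mathcal U)$ the Day convolution. The inclusion of $\mathcal U_0$ is symmetric monoidal, so it is a commutative algebra $S\in\mathcal E$ [HA, §2.2.6]. Let $\mathcal C'=\mathrm{Mod}_S(\mathcal E)$.

Sending $(M,N)$ to the free $S$-module on $M\otimes\mathrm{Map}(N,-)$ defines a symmetric monoidal functor $\mathcal U\times\mathcal U_0^{\mathrm{op}}\to\mathcal C'$. It restricts to a base change $\phi:\mathcal U\to\mathcal C'$ and a symmetric monoidal functor $\psi:\mathcal U_0^{\mathrm{op}}\to\mathcal C'$. The monoidal Yoneda lemma gives equivalences of lax symmetric monoidal functors of $(M,N)$:

$$\mathrm{Map}_{\mathcal C'}(\psi N,(\phi M)^\vee)\simeq\mathrm{Map}_{\mathcal E}(M\otimes\mathrm{Map}(N,-),S)\simeq\mathrm{Map}_{\mathcal U}(M,N).$$

Thus the fully faithful symmetric monoidal Yoneda embedding $\mathcal U_0^{\mathrm{op}}\to\mathrm{Fun}(\mathcal U_0,\mathrm{Spaces})$ factors, as a lax symmetric monoidal functor, through $M\mapsto(\phi M)^\vee$. It follows that $Y\simeq Y'$ as coalgebras.

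So $\alpha$ and $\alpha'$ are conjugate by an automorphism of $X[j]$. Since $\mathrm{map}(X,X)=\mathbb S$, this automorphism is $\pm1$. ∎

### 4.2. The self-duality

**Proposition 4.3.** *There is an equivalence $\kappa_m:\mathbf E_m\to s^m\mathbf K_m$ such that, in every base and naturally in $R\in\mathrm{Alg}_m^+$,*

$$\overline{\mathbb D_mR}\simeq\kappa_m^*(\mathfrak t_mR[-m]). \tag{4.2}$$

*Any operad map satisfying (4.2) in all bases is homotopic to $\kappa_m$ or $\kappa_m^-$.*

The left side of (4.2) is Francis's definition of the $E_m$-structure on the shifted tangent space [F, §2.3].

*Proof.* On underlying objects, $\overline{\mathrm{Bar}^mR}\simeq Q_mR[m]$ ([F, §2.3], [HL, §2.3]). Choose such an equivalence for $R=u_+$. The coalgebra structure of the bar construction and Lemma 4.1 give a map

$$\kappa_m:\mathbf E_m\to\mathrm{coEnd}(X[m])\simeq s^m\mathbf K_m.$$

By (4.1), $\overline{\mathrm{Bar}^mR}\simeq\kappa_m^*(Q_mR[m])$ naturally as coalgebras. Dualizing gives (4.2). Uniqueness follows from Lemma 4.2. It remains to show that $\kappa_m$ is an equivalence.

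Let $V$ be dualizable and put $W=V^\vee[-m]$. By (2.3) and (4.2),

$$\mathrm{Map}^+(R,\mathbb D_m\mathrm{Free}_mW)\simeq\mathrm{Map}(W,\overline{\mathbb D_mR})\simeq\mathrm{Map}(Q_mR,V)\simeq\mathrm{Map}^+(R,\mathrm{triv}\,V).$$

Hence $\mathbb D_m\mathrm{Free}_mW\simeq\mathrm{triv}(V)$. Following the identity of $\mathrm{triv}(V)$ through these equivalences shows that the biduality map

$$\eta_V:\mathrm{Free}_m(V^\vee[-m])\to\mathbb D_m\mathrm{triv}(V) \tag{4.3}$$

is given on generators by the shifted dual of the counit $Q_m\mathrm{triv}(V)\to V$. By (K2), $\eta_V$ is diagonal on augmentation ideals, with $r$-th entry

$$(\mathbf E_m(r)\otimes W^{\otimes r})_{h\Sigma_r}\xrightarrow{\kappa_m}(s^m\mathbf K_m(r)\otimes W^{\otimes r})_{h\Sigma_r}\xrightarrow{\mathrm{norm}}(s^m\mathbf K_m(r)\otimes W^{\otimes r})^{h\Sigma_r}. \tag{4.4}$$

Fix $r$, work over $\mathbb F_p$, and take $W=\mathbb F_p[-2m]^{\oplus r}$. The space of unordered configurations of $q$ points in $\mathbb R^m$ is an $mq$-manifold of finite homotopy type. So the $q$-th summand of $\mathrm{Free}_mW$ has finite-dimensional homotopy, concentrated in degrees $\le -mq$. By (B3), $\eta_V$ is an equivalence. Hence so is its retract (4.4).

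The multilinear part of $W^{\otimes r}$ is an equivariant retract, and is a shift of $\mathbb F_p[\Sigma_r]$. On this retract the norm is an equivalence, and (4.4) is a shift of $\kappa_m(r)\otimes\mathbb F_p$. Thus $\kappa_m(r)$ is an equivalence modulo every prime.

Finally, $\mathbf E_m(r)$ is a finite spectrum. So is $\mathbf B_m(r)$, because in each arity the bar construction has finite terms and is degenerate above a finite degree. Therefore $\kappa_m(r)$ is a map of finite spectra, and hence an equivalence. ∎

### 4.3. Identification of $\omega$

Let $\mu:R\otimes D\to\mathbb 1$ be a pairing of augmented $E_{m+1}$-algebras. It gives commuting left actions of $R$ and $D$ on $\mathbb 1\in\mathrm{Alg}_m$; write $\mathbb 1_\mu$ for the result. The action map $R\otimes\mathbb 1_\mu\to\mathbb 1_\mu$ is a $D$-linear map $R^\epsilon\to\mathbb 1^\epsilon$. By (2.2) it corresponds to a map of $E_m$-algebras

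$$\bar\mu:R\otimes\mathrm{Bar}D\to\mathbb 1.$$

This construction is natural in the pairing.

**Lemma 4.4.** *For the universal pairing with $R=\mathbb D_{m+1}D$, the map $\bar\mu$ induces an equivalence $\iota^*\mathbb D_{m+1}D\simeq\mathbb D_m\mathrm{Bar}D$ of augmented $E_m$-algebras, natural in $D$.*

*Proof.* Consider $\mathbb 1^\epsilon$ in the category $\mathrm{LMod}_D(\mathrm{Alg}_m)$, tensored over $\mathrm{Alg}_m$. By (2.2),

$$\mathrm{Map}_{\mathbb 1^\epsilon/}(S\otimes\mathbb 1^\epsilon,\mathbb 1^\epsilon)\simeq\mathrm{Map}_{\mathrm{Bar}D/}(S\otimes\mathrm{Bar}D,\mathbb 1).$$

So the centralizer of the identity of $\mathbb 1^\epsilon$ is $\mathbb D_m\mathrm{Bar}D$.

An action of $S\in\mathrm{Alg}_{m+1}$ on $\mathbb 1^\epsilon$ is an $(S\otimes D)$-module structure on $\mathbb 1$ extending the given $D$-module structure. Equivalently, it is a map $S\otimes D\to\mathbb 1$ under $D$. So the center of $\mathbb 1^\epsilon$ is $\mathbb D_{m+1}D$. Now apply (Z1). The equivalence respects augmentations by naturality along $\mathbb 1\to D$. ∎

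**Proposition 4.5.** *In every base, $\overline{\omega R}\simeq\beta_m^*(\overline R[-1])$ naturally in $R\in\mathrm{Alg}_m^+$.*

*Proof.* We first show that $\omega$ is restriction along some operad map. The equivalence $\mathrm{Bar}\,\mathrm{Free}_{m+1}(W)\simeq\mathrm{Free}_m(W[1])$ can be chosen compatibly with base change: choose it for the generator of the free base on one object, and transport it. Passing to right adjoints gives $\overline{\omega R}\simeq\overline R[-1]$, compatibly with the Beck–Chevalley maps of any base change $\phi$. The augmentation ideal functor is conservative and commutes with $\phi$. So the Beck–Chevalley map $\phi\omega\to\omega\phi$ is an equivalence.

Thus (4.1) applies to $\omega$. The $E_{m+1}$-structure on $\overline{\omega(u_+)}\simeq u[-1]$ is a map

$$\beta':\mathbf E_{m+1}\to\mathrm{End}(u[-1])=s\mathbf E_m,$$

and $\overline{\omega R}\simeq\beta'^*(\overline R[-1])$ in every base. Compare [HL, Theorem 3.11].

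Next, (2.3) and Lemma 4.4 give, naturally in $D\in\mathrm{Alg}^+_{m+1}$,

$$\begin{aligned}\mathrm{Map}^+(D,\mathbb D_{m+1}\iota_!R)&\simeq\mathrm{Map}^+(R,\iota^*\mathbb D_{m+1}D)\simeq\mathrm{Map}^+(R,\mathbb D_m\mathrm{Bar}D)\\&\simeq\mathrm{Map}^+(\mathrm{Bar}D,\mathbb D_mR)\simeq\mathrm{Map}^+(D,\omega\mathbb D_mR).\end{aligned}$$

Hence $\mathbb D_{m+1}\iota_!R\simeq\omega\mathbb D_mR$. By (4.2) and (K1), the augmentation ideal of the left side is the restriction of $\mathfrak t_mR[-m-1]$ along

$$s^{m+1}K(\iota)\circ\kappa_{m+1}=s\kappa_m\circ\beta_m.$$

The augmentation ideal of the right side is its restriction along $s\kappa_m\circ\beta'$. Since $\kappa_m$ is an equivalence, Lemma 4.2 shows that $\beta'$ is homotopic to $\beta_m$ or $\beta_m^-$. In either case $\beta'^*\simeq\beta_m^*$. ∎

**Proof of Theorem A.** Take augmentation ideals in (3.1), and apply (Z2) and Proposition 4.5. This gives (1.3) and its universal property. Restriction along $\lambda_{n+1}$ preserves limits, which gives (1.4). Finally, functoriality of $K$ for $\mathbf E_n\to\mathbf E_{n+1}\to\mathbf E_\infty$ gives $s^{-n}\beta_n\circ\lambda_{n+1}\simeq\lambda_n$. This identifies the first term of (1.4). ∎

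## 5. Tangent algebras of moduli functors

From now on $\mathcal C$ is rigid. For $1\le m\le\infty$, let $\mathcal P_m\subset\mathrm{Alg}_m^+$ consist of the algebras with compact underlying object. A *moduli functor* is a functor $F:\mathcal P_m\to\mathrm{Spaces}$ that preserves finite products. Francis also imposes an exactness condition, which we do not need.

Following [F, §4.3], define tangent algebras by left Kan extension:

$$\mathfrak t_mF=\operatorname*{colim}_{\mathrm{Spec}R\to F}\mathfrak t_mR,\qquad \mathfrak e_mF=\operatorname*{colim}_{\mathrm{Spec}R\to F}\overline{\mathbb D_mR}\quad(m<\infty).$$

Here $\mathrm{Spec}R=\mathrm{Map}^+(R,-)$, and the colimits are taken in $\mathbf K_m$-algebras and $\mathbf E_m$-algebras, respectively. The index category has finite coproducts because $F$ preserves finite products. It is therefore sifted, and both colimits are computed in $\mathcal C$. By (4.2),

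$$\mathfrak e_mF\simeq\kappa_m^*(\mathfrak t_mF[-m]). \tag{5.1}$$

The tangent Lie algebra of $F$ is $\mathrm{Lie}(F)=\mathfrak t_\infty(F\circ\iota^*)[-1]$, where $\iota^*:\mathcal P_\infty\to\mathcal P_m$ is the forgetful functor.

For compact $V$, define

$$c_V:F(\mathrm{triv}\,V)\to\mathrm{Map}(V^\vee,\mathfrak t_mF)$$

by sending $x$ to the composite $V^\vee\to\mathfrak t_m\mathrm{triv}(V)\to\mathfrak t_mF$. The first map is dual to the counit, and the second is indexed by $x$. Since $F(\mathbb 1)$ is contractible, the spaces $F(\mathrm{triv}\,V[j])$ form a prespectrum.

**Lemma 5.1.** *The maps $c_{V[j]}$ induce isomorphisms*

$$\operatorname*{colim}_j\pi_{i+j}F(\mathrm{triv}\,V[j])\cong\pi_i\,\mathrm{map}(V^\vee,\mathfrak t_mF).$$

*Proof.* Writing $F$ as a colimit of corepresentable functors gives

$$F(\mathrm{triv}\,V[j])\simeq\operatorname*{colim}_{\mathrm{Spec}R\to F}\mathrm{Map}(Q_mR,V[j])\simeq\operatorname*{colim}_{\mathrm{Spec}R\to F}\Omega^{\infty}\big(\mathrm{map}(V^\vee,\mathfrak t_mR)[j]\big).$$

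The index category is weakly contractible, so these are also colimits of pointed spaces. A colimit of spectra is the spectrum associated with the levelwise colimit. Our prespectrum therefore presents $\operatorname{colim}\mathrm{map}(V^\vee,\mathfrak t_mR)$. This equals $\mathrm{map}(V^\vee,\mathfrak t_mF)$ because $V^\vee$ is compact. The comparison map at level $j$ is $c_{V[j]}$ by construction. ∎

**Proposition 5.2.** *Let $F$ be a moduli functor on $\mathcal P_m$ and let $m<m'\le\infty$. Then $\mathfrak t_{m'}(F\circ\iota^*)\simeq K(\iota)^*\mathfrak t_mF$, naturally in $F$. In particular,*

$$\mathfrak e_{m+1}(F\circ\iota^*)\simeq\beta_m^*(\mathfrak e_mF[-1]),\qquad\mathrm{Lie}(F)\simeq\lambda_m^*(\mathfrak e_mF[m-1]).$$

*Proof.* For $R\in\mathcal P_{m'}$, the counit $\iota_!\iota^*R\to R$ and (K1) give a natural map of $\mathbf K_{m'}$-algebras

$$\mathfrak t_{m'}R\to K(\iota)^*\mathfrak t_m(\iota^*R).$$

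Applying $\mathrm{Map}(V^\vee,-)$ to it gives the forgetful map $\mathrm{Map}^+(R,\mathrm{triv}\,V)\to\mathrm{Map}^+(\iota^*R,\mathrm{triv}\,V)$.

Passing to colimits gives a map $\mathfrak t_{m'}(F\circ\iota^*)\to K(\iota)^*\mathfrak t_mF$. By the preceding description, it commutes with the maps $c_V$ out of $F(\mathrm{triv}\,V)$, naturally in $V$. By Lemma 5.1 it is an equivalence after applying $\mathrm{map}(V^\vee,-)$, for every compact $V$. These objects generate $\mathcal C$, so it is an equivalence. The two special cases follow from (5.1) and the definitions of $\beta_m$ and $\lambda_m$. ∎

**Lemma 5.3.** *Let $m<\infty$, let $Y\in\mathrm{Alg}_m^+$, and let $\theta:F(R)\to\mathrm{Map}^+(\mathbb D_mR,Y)$ be natural in $R\in\mathcal P_m$. Suppose there is an $N$ such that, for every compact $V$, the map*

$$\eta_V^*\circ\theta:F(\mathrm{triv}\,V)\to\mathrm{Map}^+(\mathrm{Free}_m(V^\vee[-m]),Y)$$

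*is an isomorphism on $\pi_i$ at the base point for all $i\ge N$. Then the induced map $\mathfrak e_mF\to\overline Y$ is an equivalence.*

*Proof.* By the description of $\eta_V$ in (4.3), the displayed map is $c_V$ followed by $\mathrm{Map}(V^\vee,\mathfrak e_mF[m])\to\mathrm{Map}(V^\vee,\overline Y[m])$. Replace $V$ by $V[j]$, let $j\to\infty$, and apply Lemma 5.1. This shows that $\mathrm{map}(V^\vee,-)$ inverts $\mathfrak e_mF\to\overline Y$ for every compact $V$. ∎

## 6. Comparison with deformation theory

Let $\mathcal A=\mathrm{Alg}_n$, let $\mathcal V$ be the category of $\mathcal C$-enriched $(\infty,n)$-categories, and let $b=\mathfrak B^n:\mathcal A\to\mathcal V$. We use the following facts from [GH, §§5.7, 6.3] and [F, §§4.1–4.2].

**(V1)** The category $\mathcal V$ is presentably symmetric monoidal, and $b$ is symmetric monoidal. The functor $b$ is obtained by iterating a fully faithful left adjoint from algebras to pointed enriched categories. In particular, it preserves geometric realizations, and $\mathcal A_{C/}\to\mathcal V_{bC/}$ is fully faithful for every $C$.

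**(V2)** The construction $\mathfrak B^n$ is defined, and is fully faithful into pointed objects, for any presentably $E_n$-monoidal enriching category. It is compatible with external tensor products and change of enrichment. Monoidal adjunctions of enriching categories induce adjunctions of enriched categories.

**(V3)** $\mathrm{Map}_{\mathcal V}(b\mathbb 1,bC)\simeq B^n\mathrm{GL}_1(C)$.

Put $\Gamma=\mathbb 1[\Omega^nS^n]\in\mathcal A$. The ∞-groupoid $S^n$ is $\mathfrak B^n(\Omega^nS^n)$. Changing enrichment from spaces to $\mathcal C$ gives $S^n\otimes b\mathbb 1\simeq b\Gamma$ as pointed objects. So for $h:C\to C'$ in $\mathcal A$, (V1) gives

$$\Omega^n_{bh}\mathrm{Map}_{\mathcal V}(bC,bC')\simeq\mathrm{Map}_{C/}(\Gamma\otimes C,C'). \tag{6.1}$$

### 6.1. The moduli functors

Fix $f:A_0\to A$. A *retraction diagram* is a diagram $\mathcal V\xrightarrow{i}\mathcal N\xrightarrow{p}\mathcal V$ with an identification $pi\simeq\mathrm{id}$. It gives a fiber sequence

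$$\mathrm{Map}_{\mathcal N}(ibA_0,ibA)\to(\mathcal N_{ibA_0/})^{\simeq}\to\mathcal N^\simeq,$$

pointed at $ibf$, $ibf$ and $ibA$. The functor $p$ maps this sequence to the corresponding one for $\mathcal V$. Taking fibers gives a fiber sequence

$$P_1(\mathcal N)\to P_2(\mathcal N)\to P_3(\mathcal N),$$

functorial in the retraction diagram. Write $P_1^g$ for $P_1$ formed using a morphism $g$ in place of $f$. Then

$$\Omega P_3\ \text{is the group of units of the monoid}\ P_1^{\mathrm{id}_A},\qquad\Omega P_2=\mathrm{fib}(\Omega P_3\to P_1). \tag{6.2}$$

For $R\in\mathrm{Alg}^+_{n+1}$, let $\mathcal V_R=\mathrm{RMod}_{bR}(\mathcal V)$. Extension of scalars along $\mathbb 1\to R\to\mathbb 1$ makes it a retraction diagram. Define

$$F_k(R)=\text{the component of the base point in }P_k(\mathcal V_R),\qquad k=1,2,3.$$

We obtain a sequence $F_1\to F_2\to F_3$ with a specified nullhomotopy of the composite. We use right $R$-modules throughout. Using left modules amounts to reflecting the last coordinate of $\mathbb R^{n+1}$, and centers are then taken for right actions.

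Recall that the *reduction* of a pointed functor $G$ is $R\mapsto\mathrm{fib}(G(R)\to G(\mathbb 1))$. Let $\mathrm{Aut}_{A|A_0}(R)$ be the group of automorphisms of $A\otimes R$ under $A_0\otimes R$ in $\mathrm{Alg}_{E_n}(\mathrm{RMod}_R(\mathcal C))$.

**Lemma 6.1.** *The $F_k$ are moduli functors on $\mathcal P_{n+1}$. The functors $F_2$ and $F_3$ are the reductions of $B\mathrm{Aut}_{A|A_0}$ and $B\mathrm{Aut}_{\mathfrak B^nA}$. For $A_0=\mathbb 1$, the sequence $F_1\to F_2\to F_3$ is the reduction of (1.2).*

*Proof.* For $g:C\to C'$, facts (V1) and (V3) give a fiber sequence

$$\mathrm{Map}_{\mathcal A_{/C'}}(C,C'\otimes R)\to P_1^g(\mathcal V_R)\to B^n\,\mathrm{fib}\big(\mathrm{GL}_1(C'\otimes R)\to\mathrm{GL}_1C'\big).$$

Here we use that the map on $\mathrm{GL}_1$ has a section. The functor $R\mapsto C'\otimes R$ takes finite products of augmented algebras to finite products over $C'$. So the fiber and the base preserve finite products. The base is connected, so $P_1^g(\mathcal V_R)$ preserves them too. By (6.2), so does each $\Omega P_k(\mathcal V_R)$, and hence each $F_k$.

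Francis's functors are defined using the category $\mathcal W$ of $(\infty,n)$-categories enriched in $\mathrm{RMod}_R(\mathcal C)$. We compare it with $\mathcal V_R$. By (V2), $\mathcal W$ is tensored over $\mathcal V$, and

$$\mathfrak B^n:\mathrm{RMod}_R(\mathcal A)=\mathrm{Alg}_{E_n}(\mathrm{RMod}_R(\mathcal C))\to\mathcal W$$

is $\mathcal A$-linear. As in (V1), it preserves geometric realizations. By [HA, 4.8.4.1], such functors are classified by left $R$-modules in $\mathcal W$. The same is true of $\mathcal V$-linear functors $\mathcal V_R\to\mathcal W$ preserving geometric realizations. So $\mathfrak B^n$ extends uniquely, and hence naturally in $R$, to such a functor $\Psi:\mathcal V_R\to\mathcal W$.

The composite $\Psi i$ is change of enrichment along $-\otimes R$. For $N\in\mathrm{RMod}_R(\mathcal A)$, its right adjoint sends $\mathfrak B^nN$ to $bN$, with counit induced by the action $N\otimes R\to N$. The counit of the free module functor $i$ at $bN$ is induced by the same action. Hence, for $Y\in\mathcal V$, the map

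$$\Psi:\mathrm{Map}_{\mathcal V_R}(iY,bN)\to\mathrm{Map}_{\mathcal W}(\Psi iY,\mathfrak B^nN)$$

is identified with the identity of $\mathrm{Map}_{\mathcal V}(Y,bN)$.

Thus $\Psi$ is fully faithful on the objects $ibC$, which it sends to $\mathfrak B^n(C\otimes R)$. This identifies $F_3$ as stated; the reduction is connected because $R\to\mathbb 1$ has a section. The full faithfulness in (V2) then identifies $F_2$. For $A_0=\mathbb 1$, our sequence is the reduction of the Borel fibration for the action of $\mathrm{Aut}_{\mathfrak B^nA}$ on its space of objects $B^nA^\times$. This is the sequence (1.2) of [F, §4.2]. ∎

### 6.2. The comparison map

For $D\in\mathrm{Alg}^+_{n+1}$, let ${}_D\mathcal V=\mathrm{LMod}_{bD}(\mathcal V)$. Restriction of scalars makes it a retraction diagram: $i(Y)=Y^\epsilon$, and $p$ is the forgetful functor.

**Lemma 6.2.** *Naturally in $D$, the sequence $P_1({}_D\mathcal V)\to P_2({}_D\mathcal V)\to P_3({}_D\mathcal V)$ is obtained by applying $\mathrm{Map}^+(D,-)$ to (3.1).*

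*Proof.* Regard $\mathcal V$ as tensored over $\mathcal A$ through $b$. For every $g:C\to C'$ and $S\in\mathcal A$, (V1) gives

$$\mathrm{Map}_{C/}(S\otimes C,C')\simeq\mathrm{Map}_{bC/}(bS\otimes bC,bC').$$

So $b$ preserves centralizers. By the pullback formula in the proof of Proposition 3.1, it also preserves the centralizer of the identity of the arrow $f$. By (Z1), it induces equivalences $\mathrm{Act}_D(C)\simeq\mathrm{Act}_D(bC)$ for all $C$, and $\mathrm{Act}_D(f)\simeq\mathrm{Act}_D(bf)$.

By definition,

$$P_3({}_D\mathcal V)=\mathrm{Act}_D(bA),\qquad P_2({}_D\mathcal V)=\mathrm{Act}_D(bf)\times_{\mathrm{Act}_D(bA_0)}\{(bA_0)^\epsilon\}.$$

Hence $P_2\to P_3$ is represented by $\mathfrak S(f)\to Z(A)_+$. Taking fibers completes the proof. ∎

We now relate the two kinds of retraction diagram. By [HA, 4.8.4.1], a colimit-preserving $\mathcal V$-linear functor $\mathcal V_R\to{}_D\mathcal V$ is the same as a left $b(R\otimes D)$-module in $\mathcal V$. Compatibility with the two functors $p$ identifies its underlying $bR$-module with $(b\mathbb 1)^\epsilon$. The space of such functors over $\mathcal V$ is therefore

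$$\mathrm{Map}_{R/}(R\otimes D,\mathbb 1)\simeq\mathrm{Map}(D,\mathbb D_{n+1}R),$$

naturally in both $R$ and $D$. A pairing $\mu$ corresponds to the functor

$$\Phi_\mu(M)=M\otimes_{bR}b(\mathbb 1_\mu).$$

The identity transformation of $\mathbb D_{n+1}$ thus determines functors $\mathcal V_R\to{}_{\mathbb D_{n+1}R}\mathcal V$, coherently natural in $R$. For $R=\mathbb 1$ this is the identity of $\mathcal V$. Naturality along $\mathbb 1\to R\to\mathbb 1$ makes these functors into maps of retraction diagrams.

Write $Y_1\to Y_2\to Y_3$ for (3.1). Applying $P_k$ and Lemma 6.2 gives natural maps

$$\theta_k:F_k(R)\to\mathrm{Map}^+(\mathbb D_{n+1}R,Y_k),$$

compatible with the two sequences and their nullhomotopies. They induce a map of sequences of nonunital $E_{n+1}$-algebras

$$(\mathfrak e_{n+1}F_1\to\mathfrak e_{n+1}F_2\to\mathfrak e_{n+1}F_3)\longrightarrow(\overline Y_1\to\overline Y_2\to\overline Y_3). \tag{6.3}$$

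**Proposition 6.3.** *The map (6.3) is an equivalence.*

*Proof.* We verify the hypothesis of Lemma 5.3 with $N=n+1$. Let $V$ be compact, and put

$$D=\mathrm{Free}_{n+1}(V^\vee[-n-1]),\qquad R=\mathrm{triv}(V)=\mathbb D_{n+1}D,\qquad E=\mathrm{Bar}D.$$

The biduality map $\eta_V$ classifies the universal pairing $\mu$ of $R$ with $D$. So $\eta_V^*\circ\theta_k$ is the restriction to $F_k(R)$ of

$$P_k(\Phi_\mu):P_k(\mathcal V_R)\to P_k({}_D\mathcal V).$$

*Step 1: for every $C'\in\mathcal A$, the map $\mathrm{id}\otimes\bar\mu:C'\otimes R\otimes E\to C'$ exhibits $C'\otimes R$ as the centralizer of $E\xrightarrow{\epsilon}\mathbb 1\to C'$.*

For $C'=\mathbb 1$ this is Lemma 4.4. In general, (Z2) and extension of scalars along $\epsilon$ identify the comparison map with the canonical map

$$C'\otimes\mathrm{Hom}(\epsilon_!E,\mathbb 1)\to\mathrm{Hom}(\epsilon_!E,C').$$

By (Z3) there is a cofiber sequence $\mathbb 1\to\epsilon_!E\to Q_nE[n]$. By (B1), $Q_nE[n]\simeq V^\vee$. So $\epsilon_!E$ is dualizable, and the comparison map is an equivalence. Explicitly, for every $S\in\mathcal A$,

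$$\mathrm{Map}(S,C'\otimes R)\simeq\mathrm{Map}_{E/}(S\otimes E,C'). \tag{6.4}$$

*Step 2: for every $g:C\to C'$, the map $P_1^g(\Phi_\mu)$ is an isomorphism on $\pi_i$ for $i\ge n$.*

A morphism $ibC\to ibC'$ of free modules is a map $h:bC\to bC'\otimes bR$. The functor $\Phi_\mu$ sends it to $h\otimes\mathrm{id}$ followed by the action of $bR$ on $b(\mathbb 1_\mu)$. Formula (2.2) also holds in $\mathcal V$, with $bE$ in place of $\mathrm{Bar}D$, because $b$ preserves tensor products and geometric realizations. So the effect of $\Phi_\mu$ on these mapping spaces is

$$\mathrm{Map}_{\mathcal V}(bC,b(C'\otimes R))\to\mathrm{Map}_{\mathcal V}(b(C\otimes E),bC'),\qquad h\mapsto(\mathrm{id}\otimes b\bar\mu)\circ(h\otimes\mathrm{id}).$$

By (6.1), its $n$-fold looping at the point determined by $g$ is

$$\mathrm{Map}_{C/}(\Gamma\otimes C,C'\otimes R)\to\mathrm{Map}_{C\otimes E/}(\Gamma\otimes C\otimes E,C').$$

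This is an equivalence, by (6.4) applied to $S=\Gamma\otimes C$ and to $S=C$. Taking fibers over $\Omega^n_{bg}\mathrm{Map}_{\mathcal V}(bC,bC')$ proves the claim.

*Step 3: conclusion.* Step 2 with $g=f$ treats $P_1$. Step 2 with $g=\mathrm{id}_A$, together with (6.2), shows that $P_3(\Phi_\mu)$ is an isomorphism on $\pi_i$ for $i\ge n+1$. The five lemma gives the same for $P_2$. Lemma 5.3 now applies to all three terms. ∎

### 6.3. Proofs of Theorem B and Corollary C

By Proposition 6.3 and the proof of Theorem A, the sequence $\mathfrak e_{n+1}F_\bullet$ is (1.3). By Proposition 5.2, which is natural in the moduli functor,

$$\mathrm{Lie}(F_\bullet)\simeq\lambda_{n+1}^*\big(\mathfrak e_{n+1}F_\bullet[n]\big) \tag{6.5}$$

as sequences of Lie algebras. The right side is (1.4). For $A_0=\mathbb 1$, Lemma 6.1 identifies $F_\bullet$ with the reduction of (1.2), whose tangent algebras are by definition the sequences (1.1). This proves Theorem B.

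The centralizer of $\mathbb 1\to A$ is the $E_n$-algebra $A$. So Theorem B identifies Francis's $E_{n+1}$-algebra $A[-1]$ with $\beta_n^*(A[-1])$, which is part 1 of the conjecture. Equivalence (6.5) is part 2. This proves Corollary C. ∎

Francis also asks for a description of the $E_{n+i}$-structure on $A[-i]$ obtained by evaluating $B^nA^\times$ on $E_{n+i}$-algebras. By Corollary C and repeated use of Proposition 5.2, it is the restriction of the structure of $A$ along the composite $\mathbf E_{n+i}\to s\mathbf E_{n+i-1}\to\cdots\to s^i\mathbf E_n$. This composite is the Koszul dual of $\mathbf E_n\to\mathbf E_{n+i}$.
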